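# Caffarelli–Kohn–Nirenberg inequalities of all orders for arrangements of subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Yan characterized the first-order Caffarelli–Kohn–Nirenberg inequalities whose weights are products of powers of the distances to the origin and to a line. We give necessary and sufficient conditions for an arbitrary finite family of linear subspaces and derivatives of any integer order, assuming only that the weight on the left is locally integrable. Under an explicit non-resonance hypothesis we also treat affine subspaces and non-integrable weights. Under Muckenhoupt hypotheses we treat fractional orders.

## 1. Introduction

Let $\mathcal A$ be a nonempty finite family of proper affine subspaces of $\mathbb R^n$, $n\ge1$. Points are allowed. For $\gamma\in\mathbb R^{\mathcal A}$ put
$$d_V=\operatorname{dist}(\cdot,V),\quad d=\min_{V\in\mathcal A}d_V,\quad \Omega=\{d>0\},\quad w_\gamma=\prod_{V\in\mathcal A}d_V^{\gamma_V},\quad \bar\gamma=\sum_{V\in\mathcal A}\gamma_V .$$
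We study the inequality
$$\|w_\alpha\nabla^ju\|_{L^s}\le C\,\|w_\mu\nabla^mu\|_{L^p}^{a}\,\|w_\beta u\|_{L^q}^{1-a}.\tag{1.1}$$
Throughout, $\alpha,\mu,\beta\in\mathbb R^{\mathcal A}$ and
$$0\le j<m,\qquad 0<s,q<\infty,\qquad 1\le p<\infty,\qquad 0\le a\le1 .$$
The orders $j,m$ are integers, except in Theorem 3 and Section 7. A factor with exponent $0$ is omitted.

### 1.1 Known results

- For $\mathcal A=\{\{0\}\}$, (1.1) is due to Caffarelli, Kohn and Nirenberg [1] when $m=1$, and to Lin [11] in general. Rabier [16] treats non-integrable radial powers for $m=1$. Duarte and Silva [6] give sufficient conditions for fractional orders.
- Li and Yan [10, Theorem 1.1] characterize (1.1) when $\mathcal A$ consists of the origin and a line through it, $m=1$, and $w_\alpha^s,w_\mu^p,w_\beta^q$ are locally integrable.
- The line was replaced by one subspace of any dimension by Cora, Musina and Nazarov [3] for $a=1$ and $1<p<s$, and by Giang, Tri and Tuan [7, Theorem 1.2] for all $a$. These results also have $m=1$ and locally integrable weights.
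- Maldonado and Soria [12] consider products of powers of $|x|$ and of the norms of coordinate blocks. They characterize the fractional Sobolev inequalities and, for Muckenhoupt weights, the fractional interpolation inequalities.

### 1.2 Linear arrangements

Set
$$\delta=\frac1s-\frac ap-\frac{1-a}q,\qquad \kappa=am-j,\qquad \theta=\alpha-a\mu-(1-a)\beta .$$
A *finite flat* is a nonempty intersection of members of $\mathcal A$. We count $\mathbb R^n$, the intersection of the empty family, as a finite flat.

**Theorem 1.** *Let $\mathcal A$ consist of linear subspaces and let $w_\alpha^s\in L^1_{\rm loc}(\mathbb R^n)$. Then (1.1) holds for all $u\in C_c^m(\mathbb R^n)$ if and only if*
$$n\delta+\kappa+\bar\theta=0\tag{1.2}$$
*and one of the following holds.*

**(L1)** *$\delta\le0$, and $\sum_{V\not\supset F}\theta_V\le0$ for every finite flat $F$.*

**(L2)** *$\delta>0$, $a<1$, $\frac np+\bar\mu-m\ne\frac nq+\bar\beta$, and*
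$$\delta\operatorname{codim}F+\kappa+\sum_{V\supset F}\theta_V>0\quad\text{for every finite flat }F\ne\{0\}.$$

Nothing is assumed about $\mu$ and $\beta$, so the right side of (1.1) may be infinite. For $m=1$ and $\mathcal A=\{\{0\},V\}$, the three flats $\{0\},V,\mathbb R^n$ give back the characterization in [10] and the Euclidean case of that in [7].

For example, take the many-particle weight $\Psi=\prod_{i<i'}|x_i-x_{i'}|$ on $\mathbb R^n=(\mathbb R^r)^N$, with scalar exponents $\alpha,\mu,\beta$ and $\Psi^{\alpha s}\in L^1_{\rm loc}$. Then
$$\|\Psi^\alpha\nabla^ju\|_s\le C\|\Psi^\mu\nabla^mu\|_p^a\|\Psi^\beta u\|_q^{1-a}$$
holds exactly when $\delta\le0$, $\theta\le0$ and $n\delta+\kappa+\binom N2\theta=0$.

### 1.3 Affine arrangements and non-integrable weights

Write $\vec V$ for the linear subspace parallel to $V$. To each nonzero intersection $W$ of spaces $\vec V$, including $W=\mathbb R^n$, attach a *flat at infinity* $W_\infty$. Let $\mathcal L$ be the set of all flats, finite or at infinity. Each $X\in\mathcal L$ has an associated linear subspace $\hat X\subset\mathbb R^{n+1}$ and numbers $c_X,e_X,\gamma(X)$:

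| $X$ | $\hat X$ | $c_X$ | $e_X$ | $\gamma(X)$ |
|---|---|---|---|---|
| finite flat $F$ | $\operatorname{span}(F\times\{1\})$ | $\operatorname{codim}F$ | $1$ | $\sum_{V\supset F}\gamma_V$ |
| $W_\infty$, $W\ne\mathbb R^n$ | $W\times\{0\}$ | $-\dim W$ | $0$ | $-\sum_{\vec V\not\supset W}\gamma_V$ |
| $\mathbb R^n_\infty$ | $\mathbb R^n\times\{0\}$ | $-n$ | $-1$ | $-\bar\gamma$ |

Order $\mathcal L$ by inclusion of the spaces $\hat X$. Its largest element is the finite flat $\mathbb R^n$. Define
$$P_X=(n\delta+\kappa)e_X+\theta(X),\qquad D_X=\delta c_X+\kappa e_X+\theta(X),$$
$$T_X=\Big(\frac1p-\frac1q\Big)c_X-me_X+\mu(X)-\beta(X).$$
Call $X$ *critical* if $D_X=0$.

**Condition (C).**

- If $\delta\le0$: $P_X\ge0$ for all $X\in\mathcal L$.
- If $\delta>0$: $D_X\ge0$ for all $X\in\mathcal L$, no two distinct critical flats are comparable, and $(1-a)T_X\ne0$ for every critical $X$.

For a nonempty $\mathcal B\subset\mathcal A$ put
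$$W_{\mathcal B}=\bigcap_{V\in\mathcal B}\vec V,\qquad w_{\mathcal B}=\prod_{V\in\mathcal B}d_V^{\alpha_V},\qquad \sigma_{\mathcal B}=\frac{\operatorname{codim}W_{\mathcal B}}s+\sum_{V\in\mathcal B}\alpha_V .$$
Call $\mathcal B$ a *cluster* in either of two cases:

- $F=\bigcap\mathcal B\neq\emptyset$ and $\mathcal B=\{V\in\mathcal A:V\supset F\}$;
- $\bigcap\mathcal B=\emptyset$ and $\mathcal B=\{V\in\mathcal A:\vec V\supset W_{\mathcal B}\}$.

**Hypothesis $(H_k)$.** Every cluster $\mathcal B$ satisfies:

1. $\sigma_{\mathcal B}\notin\{0,-1,\dots,-k\}$.
2. If $\bigcap\mathcal B=\emptyset$, then $w_{\mathcal B}\pi\notin L^s(U)$ for every component $U$ of $W_{\mathcal B}^\perp\setminus\bigcup\mathcal B$ and every nonzero polynomial $\pi$ on $W_{\mathcal B}^\perp$ of degree at most $k$.

**Theorem 2.** *Let $\mathcal A$ be any affine arrangement and assume $(H_{m-j-1})$. The following are equivalent.*

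(i) *(1.1) holds for all $u\in C_c^\infty(\Omega)$.*

(ii) *(1.1) holds for all $u\in C^m(\Omega)$ for which the norms occurring in it are finite.*

(iii) *Condition (C) holds.*

*The implication (i)$\Rightarrow$(iii) does not need $(H_{m-j-1})$.*

For linear arrangements part 2 of $(H_k)$ is vacuous. Theorem 2 then covers all real $\mu,\beta$ and all $\alpha$ outside finitely many hyperplanes.

Hypothesis $(H_k)$ also holds if every $V$ has codimension at least $2$ and every cluster has $\sigma_{\mathcal B}>0$. In that case there is only one component $U$, and $w_{\mathcal B}|\pi|\ge c|z|^{\sum_{\mathcal B}\alpha_V}$ far out in an open cone. This applies to several poles and to parallel or skew lines.

### 1.4 Fractional orders

Let $\Lambda^t=(-\Delta)^{t/2}$, and let $A_p$ denote the Muckenhoupt class.

**Theorem 3.** *Let $\mathcal A$ consist of linear subspaces and let $0\le j<m$ be real. Assume $w_\alpha^s\in L^1_{\rm loc}$, $p>1$ and $w_\mu^p\in A_p$. If $j>0$, assume also $q>1$ and $w_\beta^q\in A_q$. Then*
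$$\|w_\alpha\Lambda^ju\|_s\le C\|w_\mu\Lambda^mu\|_p^a\|w_\beta u\|_q^{1-a}\qquad\text{for all }u\in C_c^\infty(\mathbb R^n)$$
*if and only if (1.2) and one of (L1), (L2) hold.*

### 1.5 What is new

The characterizations in §1.1 concern a nested pair of subspaces, or coordinate blocks. Here the number, dimensions and relative position of the subspaces are arbitrary. To our knowledge, Theorem 1 is new already for $m=1$ and two intersecting lines in $\mathbb R^3$. It also appears to be new for the Li–Yan weights themselves when $m\ge2$, $0<a<1$ and the weights are not Muckenhoupt. Theorem 2 dispenses with dilation invariance and local integrability.

Theorem 3 is not claimed to be new for the block weights of [12], or to contain all results of that paper. We do not study the size of $C$.

We also do not classify the exponents that violate $(H_k)$. Neither part of that hypothesis can simply be dropped. In $\mathbb R^2$, the inequality $\|wu\|_2\le C\|\nabla u\|_2$ satisfies (C) for $w=|x|^{-1}$, and for $w=|x|^{-3/4}|x-x_0|^{-3/4}$ with $x_0\neq0$. Logarithmic cutoffs show that it fails in both cases.

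The main step is Proposition 5, which bounds a weighted norm by polynomial approximation errors on Whitney cubes. It replaces the summation over dyadic annuli in [10, 14]. The excluded values of $\sigma_{\mathcal B}$ are of the kind familiar from Kondrat'ev's theory [9]. Indexing regions by chains of flats is in the spirit of De Concini and Procesi [4]. The perturbation of $a$ in Section 5 comes from [1].

## 2. Geometry of the arrangement

Implicit constants depend on $\mathcal A$ and the exponents. For a cube $Q$, let $\ell_Q$ be its side, $x_Q$ its centre, and $\|f\|_{r,Q}=(|Q|^{-1}\int_Q|f|^r)^{1/r}$.

Let $\mathcal P_k$ be the space of polynomials of degree at most $k$. On $\mathcal P_k$ the quasi-norms $\|\cdot\|_{r,Q}$, $0<r\le\infty$, are equivalent uniformly in $Q$. They are also comparable for cubes of comparable size whose distance is at most a fixed multiple of that size.

We use Hölder's inequality in the form
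$$\sum_i\prod_h x_{h,i}^{\,t_h}\le\prod_h\Big(\sum_ix_{h,i}\Big)^{t_h}\qquad\Big(x_{h,i}\ge0,\ t_h\ge0,\ \sum_ht_h\ge1\Big).\tag{2.1}$$

Let $\mathcal W$ be the family of maximal closed dyadic cubes $Q$ on which $d\ge4\operatorname{diam}Q$. These Whitney cubes tile $\Omega$, touching cubes have comparable sides, and the doubles $2Q\subset\Omega$ have bounded overlap. On $2Q$ we have $d\simeq\ell_Q$. Moreover each of $d_V$, $w_\gamma$ and $\langle x\rangle=(1+|x|^2)^{1/2}$ is comparable on $2Q$ to its value at $x_Q$.

Let $Y_\infty=\mathbb R^n\times\{0\}$, $\mathcal Y=\{\hat V:V\in\mathcal A\}\cup\{Y_\infty\}$ and $\mathcal L^\circ=\mathcal L\setminus\{\mathbb R^n\}$. The spaces $\hat X$, $X\in\mathcal L^\circ$, are exactly the nonzero intersections of nonempty subfamilies $\mathcal Y'\subset\mathcal Y$. Seminorms on $\mathbb R^{n+1}$ with the same kernel are equivalent, so
$$d_V(x)\simeq\operatorname{dist}((x,1),\hat V),\qquad \max_{Y\in\mathcal Y'}\operatorname{dist}(\xi,Y)\simeq\operatorname{dist}\Big(\xi,\bigcap\mathcal Y'\Big).\tag{2.2}$$
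In particular $\rho_{\mathcal B}:=\max_{V\in\mathcal B}d_V$ satisfies
$$\rho_{\mathcal B}\simeq\operatorname{dist}\Big(\cdot,\bigcap\mathcal B\Big)\ \text{ if }\bigcap\mathcal B\ne\emptyset,\qquad \rho_{\mathcal B}\simeq1+\operatorname{dist}(\cdot,W_{\mathcal B})\ \text{ otherwise.}\tag{2.3}$$

An *index* is a vector $\lambda\in\mathbb N_0^{\mathcal L^\circ}$ whose support is a chain, possibly empty. We write $c\cdot\lambda=\sum c_X\lambda_X$, $\gamma\cdot\lambda=\sum\gamma(X)\lambda_X$, and so on.

**Lemma 4.** *To each index $\lambda$ one can attach a finite nonempty family $\mathcal W(\lambda)\subset\mathcal W$ with the following properties.*

(a) *Every Whitney cube belongs to some $\mathcal W(\lambda)$.*

(b) *For $Q\in\mathcal W(\lambda)$ we have $\ell_Q\simeq2^{-e\cdot\lambda}$ and $w_\gamma\simeq2^{-\gamma\cdot\lambda}$ on $Q$. Moreover $\sum_{Q\in\mathcal W(\lambda)}|Q|\simeq2^{-c\cdot\lambda}$.*

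(c) *There is an integer $M_0\geq1$ such that $\mathcal W(\lambda)\cap\mathcal W(\lambda')=\emptyset$ whenever the supports of $\lambda,\lambda'$ have the same least element $X$ and $|\lambda_X-\lambda'_X|\ge M_0$.*

*Proof.* Put $\hat x=(x,1)/\langle x\rangle$, $t_Y(\xi)=\operatorname{dist}(\xi,Y)$ and $\lambda[Y]=\sum_{\hat X\subset Y}\lambda_X$. Define
$$Z_K(\lambda)=\{x:\ K^{-1}\le2^{\lambda[Y]}t_Y(\hat x)\le K\text{ for all }Y\in\mathcal Y\}.$$
We show that for each sufficiently large $K$ these sets cover $\Omega$, and we estimate the weights on them and their volumes.

*Covering.* Given $x\in\Omega$, enumerate $\mathcal Y$ as $Y_1,\dots,Y_N$ so that $t_i=t_{Y_i}(\hat x)\in(0,1]$ is nondecreasing. Let $U_i=Y_1\cap\dots\cap Y_i$. By (2.2), $\operatorname{dist}(\hat x,U_i)\simeq t_i$.

Put $k_i=\lfloor\log_2(1/t_i)\rfloor$ if $U_i\ne\{0\}$, $k_i=0$ if $U_i=\{0\}$, and $k_{N+1}=0$. Then $k_i$ is nonincreasing and $t_i\simeq2^{-k_i}$. Define an index by
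$$\lambda_X=\sum_{i:\,U_i=\hat X}(k_i-k_{i+1}).$$
For $Y=Y_h$, let $i\le h$ be least with $U_i\subset Y$. Then $\lambda[Y]=k_i$ and $t_i\le t_h\le\operatorname{dist}(\hat x,U_i)\lesssim t_i$. Hence $x\in Z_K(\lambda)$, with $K$ independent of $x$.

*Weights.* Since $t_{Y_\infty}(\hat x)=\langle x\rangle^{-1}$, (2.2) gives $d_V\simeq2^{\lambda[Y_\infty]-\lambda[\hat V]}$ on $Z_K(\lambda)$. Hence $w_\gamma\simeq2^{-\gamma\cdot\lambda}$ there.

Every $\hat X\neq Y_\infty$ with $X\in\mathcal L^\circ$ lies in some $\hat V$, and the support of $\lambda$ is a chain. Therefore $\max_V\lambda[\hat V]=\sum_{\hat X\ne Y_\infty}\lambda_X$, which gives $d\simeq2^{-e\cdot\lambda}$.

*Volume.* Let $X_1<\dots<X_r$ be the support of $\lambda$, and set $\hat X_0=\{0\}$, $\hat X_{r+1}=\mathbb R^{n+1}$. For $0\le i\le r$ let $N_i=\hat X_{i+1}\cap\hat X_i^\perp$ and $\tau_i=2^{-(\lambda_{X_1}+\dots+\lambda_{X_i})}$. Consider
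$$\Pi=\Big\{\sum_i\xi_i:\ \xi_i\in N_i,\ |\xi_i|\le\tau_i\Big\},\qquad \Gamma=\{t\hat x:\ x\in Z_K(\lambda),\ |t|\le1\}.$$
Then $|\Pi|\simeq2^{-\sum\lambda_X\operatorname{codim}\hat X}$.

Let $1\le i\le r$. Each $Y\supset\hat X_i$ has $2^{-\lambda[Y]}\le\tau_i$. Equality holds for at least one such $Y$, because $\hat X_i$ is their intersection. By (2.2),
$$\operatorname{dist}(\hat x,\hat X_i)\simeq\tau_i\quad\text{on }Z_K(\lambda).\tag{2.4}$$
Thus $\Gamma\subset C\Pi$.

Conversely, given $Y$, let $i$ be largest with $\hat X_i\subset Y$. Then $2^{-\lambda[Y]}=\tau_i$, and $t_Y\lesssim\tau_i$ on $\Pi$. Some unit vector $v\perp Y$ has a nonzero component in $N_i$, and $t_Y(\xi)\ge|v\cdot\xi|$. Integrating first in $\xi_i$ gives
$$|\{\xi\in\Pi:t_Y(\xi)\le\eta\tau_i\}|\le C\eta|\Pi|.$$
The subset where $|\xi_0|\le\eta$ obeys the same bound. There are finitely many chains, so $C$ is uniform.

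For a small fixed $\eta$, at least half of $\Pi$ therefore satisfies $|\xi|\simeq1$ and $t_Y(\xi)\simeq2^{-\lambda[Y]}$ for all $Y$. For large $K$ this half lies in $C\Gamma$. Hence $|\Gamma|\simeq|\Pi|$.

Lebesgue measure in $x$ is $\langle x\rangle^{n+1}$ times surface measure in $\hat x$. So
$$|Z_K(\lambda)|\simeq2^{(n+1)\lambda[Y_\infty]}|\Pi|\simeq2^{-c\cdot\lambda}.$$

Now fix a large $K$ and let $\mathcal W(\lambda)$ consist of the Whitney cubes meeting $Z_K(\lambda)$. Their union contains $Z_K(\lambda)$ and lies in $Z_{K'}(\lambda)$ for a fixed $K'$. This gives (a) and (b). Part (c) follows from (2.4) with $i=1$. ∎

## 3. Localization

Let $d\nu=w_\alpha^s\,dx$ and
$$E_Q(f)=\min_{\pi\in\mathcal P_k}\int_{2Q}|f-\pi|^s\,d\nu .$$

**Proposition 5.** *Assume $(H_k)$. Then every $f\in L^s(\nu)$ satisfies*
$$\int_\Omega|f|^s\,d\nu\le C\sum_{Q\in\mathcal W}E_Q(f).$$

*Proof.* Call a Borel set $S\subset\Omega$ *$\varepsilon$-good* if there are positive measures $\omega_x$, depending measurably on $x\in S$, and a number $N$, such that:

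- **(G1)** $|\pi(x)|^s\le\int|\pi|^s\,d\omega_x$ for all $\pi\in\mathcal P_k$ and $x\in S$.
- **(G2)** $\int_S\int\varphi\,d\omega_x\,d\nu(x)\le\varepsilon\int\varphi\,d\nu$ for all Borel $\varphi\ge0$.
- **(G3)** The point $x$ and the support of $\omega_x$ lie in a connected subset of $B(x,Nd(x))$ on which $d\ge d(x)/N$.

**Step 1. If $S$ is $\varepsilon$-good, then**
$$\int_S|f|^s\,d\nu\le4^s\varepsilon\int_\Omega|f|^s\,d\nu+C_{N,\varepsilon}\sum_QE_Q(f).\tag{3.1}$$

The connected set in (G3) meets at most $N'$ Whitney cubes, with $N'$ depending only on $N$ and $n$. Let $Q^*$ be the union of the Whitney cubes joined to $Q$ by a chain of at most $N'$ successively touching Whitney cubes. Then $\omega_x$ is supported in $Q^*$ for $x\in S\cap Q$.

Let $\pi_Q$ attain $E_Q(f)$. If $Q'$ and $Q''$ touch, then $2Q'\cap2Q''$ contains a cube of comparable side. Hence
$$\nu(Q')\sup_{Q'}|\pi_{Q'}-\pi_{Q''}|^s\lesssim E_{Q'}(f)+E_{Q''}(f).$$
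Telescoping along chains and comparing polynomial norms on nearby cubes gives
$$\int_{Q^*}|f-\pi_Q|^s\,d\nu\le C_N\sum_{Q'\in\mathcal W,\ Q'\subset Q^*}E_{Q'}(f).$$
For $x\in S\cap Q$, (G1) gives
$$|f(x)|^s\le2^s|f(x)-\pi_Q(x)|^s+4^s\int_{Q^*}|f-\pi_Q|^s\,d\omega_x+4^s\int|f|^s\,d\omega_x .$$
Integrate over $S\cap Q$ and apply (G2) to the middle term with $\varphi=1_{Q^*}|f-\pi_Q|^s$. Then sum over $Q$ and apply (G2) to the last term with $\varphi=|f|^s$. Each $Q'$ lies in boundedly many $Q^*$, so (3.1) follows.

**Step 2. Given $\emptyset\ne\mathcal B\subset\mathcal A$, $K\ge1$ and $\varepsilon>0$, the set**
$$S(\mathcal B,K,M)=\{x\in\Omega:\ \rho_{\mathcal B}\le Kd,\ \ d_V\ge M\rho_{\mathcal B}\text{ for all }V\notin\mathcal B\}$$
**is $\varepsilon$-good for all large $M$.**

If $\mathcal B$ is not a cluster, (2.3) gives some $V\notin\mathcal B$ with $d_V\lesssim\rho_{\mathcal B}$. The set is then empty for large $M$.

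So let $\mathcal B$ be a cluster, and write $S$, $W$, $\sigma$ for $S(\mathcal B,K,M)$, $W_{\mathcal B}$, $\sigma_{\mathcal B}$. If $\bigcap\mathcal B\neq\emptyset$, place the origin in this intersection. Write $x=(y,z)\in W\oplus W^\perp$ and $x^t=(y,tz)$. For $V\in\mathcal B$, $d_V$ depends only on $z$. By (2.3), $|z|\le C_1\rho_{\mathcal B}(x)$. Put $C_0=\max_{V\in\mathcal B}d_V(0)$.

*A one-variable inequality.* For a polynomial $\pi(t)=\sum_{i\le k}b_it^i$, scaling and equivalence of quasi-norms give
$$\int_r^{2r}|\pi(t)|^st^{s\sigma}\frac{dt}t\gtrsim|b_i|^sr^{s(\sigma+i)}\qquad(0\le i\le k).$$
By $(H_k)$, $\eta:=s\min_i|\sigma+i|>0$. Let $L\ge2$. Take $r=L/2$ if $\sigma+i>0$, and $r=1/L$ otherwise. This yields
$$|\pi(1)|^s\le C_2L^{-\eta}\int_{1/L}^L|\pi(t)|^st^{s\sigma}\frac{dt}t .\tag{3.2}$$

Split $S$ into $S'=S\cap\{d\ge2C_0(1+L)\}$ and $S''=S\setminus S'$. It suffices to make each part $\varepsilon/2$-good.

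*The set $S'$.* Define
$$\int\varphi\,d\omega_x=C_2L^{-\eta}\int_{1/L}^L\varphi(x^t)\,t^{s\sigma}\frac{dt}t .$$
Then (3.2) gives (G1).

Let $x\in S'$ and $1/L\le t\le L$. For $V\in\mathcal B$ we have $|d_V-d_{\vec V}|\le C_0$ and $d_{\vec V}(x^t)=t\,d_{\vec V}(x)$. Hence
$$|d_V(x^t)-t\,d_V(x)|\le C_0(1+t)\le\tfrac12t\,d_V(x).$$
For $V\notin\mathcal B$ and $M\ge2C_1L$,
$$|d_V(x^t)-d_V(x)|\le L|z|\le\tfrac12d_V(x).$$
These bounds and $|z|\le C_1Kd(x)$ give (G3). They also give
$$t^{s\sigma}w_\alpha(x)^s\le C_3\,t^{\dim W^\perp}w_\alpha(x^t)^s,$$
where $C_3$ depends only on $s$ and $\alpha$. The Jacobian of $x\mapsto x^t$ is $t^{\dim W^\perp}$. So (G2) holds with constant $2C_2C_3L^{-\eta}\log L$. Fix $L$ so that this is at most $\varepsilon/2$.

*The set $S''$.* If $\bigcap\mathcal B\neq\emptyset$, then $C_0=0$ and $S''$ is empty. Otherwise every $(y,z)\in S''$ has $z$ in
$$\Sigma=\Big\{z\in W^\perp:\ \rho_{\mathcal B}(z)\le K\min_{V\in\mathcal B}d_V(z)\le2KC_0(1+L)\Big\}.$$
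By (2.3), $\Sigma$ is a compact subset of $W^\perp\setminus\bigcup\mathcal B$. It is independent of $M$ and meets finitely many components $U$.

Exhaust such a $U$ by increasing compact connected sets $U_i$. The functions $\pi\mapsto\int_{U_i}|\pi|^sw_{\mathcal B}^s$ are continuous on the unit sphere of $\mathcal P_k(W^\perp)$. By part 2 of $(H_k)$ they increase to $+\infty$, and by compactness they do so uniformly. Hence for any $\varepsilon'>0$ there is a compact connected set $\Sigma_U$ with $\Sigma\cap U\subset\Sigma_U\subset U$ and
$$\sup_\Sigma|\pi|^s\le\varepsilon'\int_{\Sigma_U}|\pi|^sw_{\mathcal B}^s\qquad(\pi\in\mathcal P_k(W^\perp)).$$
For $x=(y,z)\in S''$ with $z\in U$, define
$$\int\varphi\,d\omega_x=\varepsilon'\int_{\Sigma_U}\varphi(y,z')\,w_{\mathcal B}(z')^s\,dz' .$$
Then (G1) holds.

Here $\rho_{\mathcal B}\gtrsim1$. So for $M$ large we have $|d_V(y,z')-d_V(x)|\le\frac12d_V(x)$ for all $V\notin\mathcal B$ and $z'\in\Sigma_U$. This gives (G3) with the connected set $\{y\}\times\Sigma_U$. By Fubini's theorem it also gives (G2) with constant $C_4\varepsilon'\int_\Sigma w_{\mathcal B}^s$, where $C_4$ depends only on $s$ and $\alpha$. Choose $\varepsilon'$ so that this constant is at most $\varepsilon/2$, and then choose $M$.

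**Step 3. Covering $\Omega$.**

Let $J=\#\mathcal A$ and $\varepsilon=4^{-s}2^{-J-1}$. Put $K_1=1$. Given $K_i$, choose $M_i\ge1$ so that $S(\mathcal B,K_i,M_i)$ is $\varepsilon$-good for every $\mathcal B$ with $i$ members, and put $K_{i+1}=K_iM_i$.

Given $x\in\Omega$, enumerate $\mathcal A$ so that $d_{V_1}(x)\le\dots\le d_{V_J}(x)$. Let $i$ be least with $d_{V_{i+1}}(x)\ge M_id_{V_i}(x)$, and let $i=J$ if there is no such index. Then $d_{V_i}(x)\le K_id(x)$, so $x\in S(\{V_1,\dots,V_i\},K_i,M_i)$.

Thus fewer than $2^J$ sets, each $\varepsilon$-good, cover $\Omega$. Summing (3.1) over them gives
$$\int|f|^s\,d\nu\le\frac12\int|f|^s\,d\nu+C\sum_QE_Q(f).$$
The integral is finite, so it can be absorbed. ∎

## 4. An estimate on one cube

We use the classical Gagliardo–Nirenberg inequality [15] in the following form. Suppose $1\le p,q,s<\infty$, $mp<n$, $j/m\le a\le1$ and $n\delta+\kappa=0$. Then on the unit cube
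$$\|\nabla^jv\|_s\le C\|v\|_{W^{m,p}}^a\|v\|_q^{1-a}.\tag{4.1}$$
This follows from the inequality on $\mathbb R^n$ by Stein's extension operator [17, Ch. VI], which is bounded on both $W^{m,p}$ and $L^q$.

The next lemma allows all $s,q>0$. Its covering argument adapts Nirenberg's one-dimensional argument.

**Lemma 6.** *Let $\kappa\ge0$ and $n\delta+\kappa\ge0$. For every closed cube $Q$ and $u\in C^m(Q)$ there is $\pi\in\mathcal P_{m-1}$ with*
$$\ell_Q^j\|\nabla^j(u-\pi)\|_{s,Q}\le C\big(\ell_Q^m\|\nabla^mu\|_{p,Q}\big)^a\|u\|_{q,Q}^{1-a}.$$

*Proof.* By scaling, let $Q$ be the unit cube. Put $g=\|\nabla^mu\|_p$ and $h=\|u\|_q$. We may assume $g,h>0$, since otherwise $u\in\mathcal P_{m-1}$.

Poincaré's inequality gives $\pi_0\in\mathcal P_{m-1}$ with $\|u-\pi_0\|_{W^{m,p}}\lesssim g$. Any norm of $\pi_0$ is $\lesssim\|\pi_0\|_{\min(1,q)}\lesssim g+h$. The hypothesis $n\delta+\kappa\geq0$ reads
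$$\frac ns-j\ge a\Big(\frac np-m\Big)+(1-a)\frac nq.\tag{4.2}$$

*Case 1: $n/q<n/p-m$.* Then $q>p$ and $mp<n$. Increase $s$ until equality holds in (4.2). The new $s$ lies in $(p,\infty)$. If $g\le h$, apply (4.1) to $v=u-\pi_0$, for which $\|v\|_q\lesssim h$. If $g>h$, apply it to $v=u$, for which $\|v\|_{W^{m,p}}\lesssim g$.

*Case 2: $n/q\ge n/p-m$.* Now (4.2) gives $n/s-j\ge n/p-m$. Sobolev's inequality yields $\|\nabla^j(u-\pi_0)\|_s\lesssim g$, which settles the case $g\le h$. It also yields $\|\nabla^ju\|_s\lesssim g+h$.

For $x\in Q$ and $0<r\le1$, the box $R=Q\cap(x+[-r,r]^n)$ has sides between $r$ and $2r$. Rescaling the last estimate gives
$$r^j\|\nabla^ju\|_{s,R}\lesssim r^m\|G\|_{p,R}+\|H\|_{q,R},$$
where $G^p=\frac12(|\nabla^mu|^p+g^p)$ and $H^q=\frac12(|u|^q+h^q)$.

Suppose $g>h$. The ratio of the first term on the right to the second is continuous in $r$. It tends to $0$ as $r\to0$ and equals $g/h>1$ at $r=1$. So for each $x$ some $r$ makes the two terms equal. For the corresponding box,
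$$\|\nabla^ju\|_{L^s(R)}\lesssim r^{n\delta+\kappa}\|G\|_{L^p(R)}^a\|H\|_{L^q(R)}^{1-a}\lesssim|R|^{\delta_+}\|G\|_{L^p(R)}^a\|H\|_{L^q(R)}^{1-a},$$
where $\delta_+=\max(\delta,0)$.

By Besicovitch's theorem, countably many of these boxes cover $Q$ with bounded overlap. Sum the $s$-th powers using (2.1), noting that $s\delta_++as/p+(1-a)s/q\ge1$. This gives $\|\nabla^ju\|_s\lesssim g^ah^{1-a}$, so $\pi=0$ works. ∎

## 5. Proof of Theorem 2

Clearly (ii) implies (i).

### 5.1 (iii) implies (ii)

Let $f$ be a component of $\nabla^ju$, let $k=m-j-1$, and put $A=\|w_\mu\nabla^mu\|_p$, $B=\|w_\beta u\|_q$. By Proposition 5 it suffices to prove
$$\sum_QE_Q(f)\lesssim(A^aB^{1-a})^s.\tag{5.1}$$

Let $A_Q,B_Q$ be the same two norms taken over $2Q$. Then $\sum A_Q^p\lesssim A^p$ and $\sum B_Q^q\lesssim B^q$. Write $\delta_b,\kappa_b,\theta_b$ for $\delta,\kappa,\theta$ with $a$ replaced by $b\in[0,1]$. If $\kappa_b\ge0$ and $n\delta_b+\kappa_b\ge0$, Lemma 6 on $2Q$ gives
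$$E_Q(f)^{1/s}\lesssim w_{\theta_b}(x_Q)\,\ell_Q^{\,n\delta_b+\kappa_b}A_Q^bB_Q^{1-b}.\tag{5.2}$$

**The case $\delta\le0$.** We have $n\delta+\kappa=P_{\mathbb R^n}\ge0$, and hence $\kappa\ge0$. So (5.2) holds with $b=a$. For $Q\in\mathcal W(\lambda)$, Lemma 4 gives
$$w_\theta(x_Q)\,\ell_Q^{\,n\delta+\kappa}\simeq2^{-P\cdot\lambda}\le1 .$$
Since $as/p+(1-a)s/q\ge1$, (2.1) yields (5.1).

**The case $\delta>0$.** Here $\kappa=D_{\mathbb R^n}\ge0$. Replacing $a$ by $b$ changes $D$ into $D-(b-a)T$.

Suppose $\delta_b>0$ and $\kappa_b\ge0$. By Lemma 4, $\#\mathcal W(\lambda)\simeq2^{-(c-ne)\cdot\lambda}$. Apply (5.2), and then (2.1) with exponents $s\delta_b$, $bs/p$, $(1-b)s/q$. This gives
$$\Big(\sum_{Q\in\mathcal W(\lambda)}E_Q(f)\Big)^{1/s}\lesssim2^{-(D-(b-a)T)\cdot\lambda}A^bB^{1-b}.\tag{5.3}$$
There are finitely many chains in $\mathcal L^\circ$. So it suffices to sum the $s$-th power of (5.3) over the indices supported in one chain.

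If the chain contains no critical flat, take $b=a$ and sum the geometric series.

Otherwise, by (C), the chain contains exactly one critical flat $X$, and $a<1$, $T_X\ne0$. The flat $\mathbb R^n$ is comparable with $X$, so it is not critical. Thus $j/m<a<1$.

Take $b=a\pm\epsilon$, with $\epsilon>0$ so small that $j/m<b<1$, $\delta_b>0$, and
$$D_{X'}-\epsilon|T_{X'}|\ge\eta>0$$
for all other flats $X'$ of the chain. If $AB=0$, the left side of (5.3) vanishes. If not, choose the better sign for each $\lambda$. The left side of (5.3) is then at most a constant times
$$A^aB^{1-a}\;2^{-\eta\sum_{X'\ne X}\lambda_{X'}}\;2^{-\epsilon\,|T_X\lambda_X+\log_2(A/B)|}.$$
Since $T_X\ne0$, the $s$-th power of the last factor has a sum over $\lambda_X$ that is bounded independently of $A/B$. The remaining sums are geometric. This proves (5.1).

### 5.2 (i) implies (iii)

We now allow indices to have a coordinate $\lambda_{\mathbb R^n}\in\mathbb N_0$. The family $\mathcal W(\lambda)$ is obtained by subdividing each cube of $\mathcal W(\lambda|_{\mathcal L^\circ})$ dyadically $\lambda_{\mathbb R^n}$ times. Since $c_{\mathbb R^n}=0$, $e_{\mathbb R^n}=1$ and $\gamma(\mathbb R^n)=0$, Lemma 4(b) remains true.

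Fix a real nonzero $\phi\in C_c^\infty((0,1)^n)$, and let $\phi_R$ be its affine copy on a cube $R$. Take finitely many non-overlapping cubes $R$, each inside a Whitney cube. Then $u=\sum z_R\phi_R$ lies in $C_c^\infty(\Omega)$, and
$$\begin{aligned}\|w_\alpha\nabla^ju\|_s^s&\gtrsim\sum|z_R|^s\ell_R^{-js}\int_Rw_\alpha^s,\\ \|w_\mu\nabla^mu\|_p^p&\lesssim\sum|z_R|^p\ell_R^{-mp}\int_Rw_\mu^p,\\ \|w_\beta u\|_q^q&\lesssim\sum|z_R|^q\int_Rw_\beta^q.\end{aligned}\tag{5.4}$$

With a single cube $R\in\mathcal W(\lambda)$, (1.1) gives $2^{-P\cdot\lambda}\lesssim1$. Take $\lambda$ supported at $X$ and let $\lambda_X\to\infty$. This gives $P_X\ge0$, which is (C) when $\delta\le0$.

Now let $\delta>0$. Let $\lambda^1,\dots,\lambda^N$ be indices whose families of cubes do not overlap. Use all these cubes, with $z_R=2^{(c/s-je+\alpha)\cdot\lambda^i}$ for $R\in\mathcal W(\lambda^i)$. Then (1.1), (5.4) and Lemma 4(b) give
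$$N^{1/s}\lesssim\Big(\sum_i2^{p(D-(1-a)T)\cdot\lambda^i}\Big)^{a/p}\Big(\sum_i2^{q(D+aT)\cdot\lambda^i}\Big)^{(1-a)/q}.\tag{5.5}$$
Taking $N=1$ shows that $D_X\ge0$ for all $X$.

Suppose $X$ is critical and $(1-a)T_X=0$. Then $X\ne\mathbb R^n$, because $T_{\mathbb R^n}=-m$ and $D_{\mathbb R^n}=0$ forces $a=j/m<1$. Let $\lambda^i$ be supported at $X$, with $\lambda_X^i=iM_0$. By Lemma 4(c) the families do not overlap. Then (5.5) reads $N^\delta\lesssim1$ for all $N$, which is false.

Finally suppose $X<X'$ are both critical. We have just shown that $T_{X'}\ne0$. Let $\lambda^i$ be supported on $\{X,X'\}$, with
$$\lambda_X^i=iM_0,\qquad \lambda_{X'}^i=L-\lfloor iM_0T_X/T_{X'}\rfloor\qquad(1\le i\le N).$$
Here $L$ is an integer so large that all these entries are positive. Again the families do not overlap. Also $D\cdot\lambda^i=0$ and $|T\cdot\lambda^i-LT_{X'}|\le|T_{X'}|$. The powers of $2^{LT_{X'}}$ cancel in (5.5), which again gives $N^\delta\lesssim1$. This contradiction completes the proof of (C). ∎

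## 6. Proof of Theorem 1

Let $F\ne\mathbb R^n$ be a finite flat, and let $\mathcal B=\{V:V\supset F\}$. Take $\lambda$ supported at $F$, with $\lambda_F\to\infty$. The sets $Z_K(\lambda)$ of Section 2 stay in a bounded set, since $\lambda[Y_\infty]=0$, and their volumes tend to $0$. By local integrability,
$$2^{-s\sigma_{\mathcal B}\lambda_F}\simeq\int_{Z_K(\lambda)}w_\alpha^s\longrightarrow0 .$$
Hence $\sigma_{\mathcal B}>0$. All clusters are of this form, so $(H_k)$ holds for every $k$.

For $u\in C_c^m(\mathbb R^n)$ the left side of (1.1) is finite, and the factors on the right are positive unless $u=0$. By Theorem 2, (1.1) therefore holds on $C_c^m(\mathbb R^n)$ if and only if (C) holds. It remains to rewrite (C).

Put $\zeta=n\delta+\kappa+\bar\theta$ and $F_0=\bigcap\mathcal A$. The flats at infinity are the $F_\infty$, where $F\neq\{0\}$ is a finite flat. The table gives
$$P_{\mathbb R^n_\infty}=D_{\mathbb R^n_\infty}=-\zeta,\qquad P_{F_0}=\zeta,\qquad D_{F_0}=\zeta-\delta\dim F_0,$$
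$$P_{F_\infty}=P_F-\zeta,\qquad D_{F_\infty}=D_F-\zeta\qquad(\{0\}\ne F\ne\mathbb R^n).$$
So for either sign of $\delta$, (C) forces $\zeta=0$, which is (1.2). Assume this from now on.

If $\delta\le0$, then $P_F=-\sum_{V\not\supset F}\theta_V$, so (C) is (L1).

If $\delta>0$, both (C) and (L2) force $F_0=\{0\}$. The flats $\{0\}$ and $\mathbb R^n_\infty$ are then critical and incomparable, and every other flat is comparable with one of them. Moreover
$$T_{\{0\}}=-T_{\mathbb R^n_\infty}=\frac np+\bar\mu-m-\frac nq-\bar\beta .$$
So (C) is (L2). ∎

## 7. Proof of Theorem 3

Let $\mathcal M$ be the uncentred Hardy–Littlewood maximal operator. We use three standard facts.

- If $1<r<\infty$ and $w\in A_r$, then $\mathcal M$ is bounded on $L^r(w)$ and on $L^{r'}(w^{1-r'})$ (Muckenhoupt [13]).
- For $0<t<1$ and every cube $R$, $\|\mathcal Mv\|_{t,R}\le C_t\inf_R\mathcal Mv$ (Coifman and Rochberg [2]). Infima are essential infima.
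- $|\Lambda^tv|\le C_{t,v}\langle x\rangle^{-n-t}$ for $v\in C_c^\infty(\mathbb R^n)$ and $t\ge0$.

The following substitute for Lemma 6 combines Hedberg's argument [8] with local polynomial approximation as in DeVore and Sharpley [5].

**Lemma 7.** *Let $0\le j<m$ be real, $\kappa\ge0$, $n\delta+\kappa\ge0$ and $k=\lfloor m\rfloor$. For $u\in C_c^\infty(\mathbb R^n)$ put $G=\mathcal M(\Lambda^mu)$. Put $H=\mathcal Mu$ if $j>0$, and $H=|u|$ if $j=0$. Then for every cube $Q$ there is $\pi\in\mathcal P_k$ with*
$$\ell_Q^j\|\Lambda^ju-\pi\|_{s,Q}\le C\big(\ell_Q^m\|G\|_{p,Q}\big)^a\|H\|_{q,Q}^{1-a}.$$

*Proof.* If $a=0$, then $j=0$ and $s\le q$, so $\pi=0$ works. Let $a>0$, and by scaling let $Q$ be the unit cube. Let $R_i(x)$ be the dyadic subcube of side $2^{-i}$ containing $x$.

We first find $\pi\in\mathcal P_k$ and a function $\tilde H$ with $\|\tilde H\|_{q,Q}\lesssim\|H\|_{q,Q}$ such that, almost everywhere on $Q$,
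$$|\Lambda^ju-\pi|(x)\lesssim\sum_{i\ge0}\min\Big(2^{-i(m-j)}\inf_{R_i(x)}G,\ \ 2^{ij}\inf_{R_i(x)}\tilde H\Big).\tag{7.1}$$

Let $\Lambda^ju=\sum_{i\in\mathbb Z}f_i$ be a smooth Littlewood–Paley decomposition. It converges uniformly, together with all derivatives. Each $\nabla^Nf_i$ can be written both as $2^{i(N+j-m)}\psi_i*\Lambda^mu$ and as $2^{i(N+j)}\tilde\psi_i*u$. Here $\psi_i,\tilde\psi_i$ are $L^1$-normalized dilates, to scale $2^{-i}$, of fixed Schwartz functions. So on any cube $R$ of side at most $2^{-i}$,
$$\sup_R|\nabla^Nf_i|\lesssim2^{iN}\min\Big(2^{-i(m-j)}\inf_RG,\ \ 2^{ij}\inf_R\mathcal Mu\Big).$$
Let $\pi$ be the Taylor polynomial of degree $k$ of $\sum_{i<0}f_i$ at $x_Q$. Use the last bound with $N=k+1>m$ and $R=Q$ for $i<0$, and with $N=0$ and $R=R_i(x)$ for $i\ge0$. This proves (7.1) with $\tilde H=\mathcal Mu$, as required when $j>0$.

Let $j=0$. Put $t=\frac12\min(1,q)$ and $\tilde H=\mathcal M(|u|^t1_Q)^{1/t}$. The maximal theorem gives $\|\tilde H\|_{q,Q}\lesssim\|u\|_{q,Q}$.

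On each dyadic $R\subset Q$, the rescaled estimate just proved gives a polynomial in $\mathcal P_k$ within $C\ell_R^mG$ of $u$. Let $\pi_R\in\mathcal P_k$ be a best approximation to $u$ in $L^t(R)$. Compare $\pi_R$ with that polynomial and with $0$, and use the Coifman–Rochberg bound. This gives
$$\|u-\pi_R\|_{t,R}\lesssim\min\Big(\ell_R^m\inf_RG,\ \inf_R\tilde H\Big).$$
For a child $R'$ of $R$ we have $\sup_{R'}|\pi_{R'}-\pi_R|\lesssim\|u-\pi_R\|_{t,R}$. Also $\pi_{R_i(x)}(x)\to u(x)$, because $\sup_R|\pi_R-u(x)|\lesssim\|u-u(x)\|_{t,R}$ and $u$ is continuous. Telescoping gives (7.1) with $\pi=\pi_Q$.

Now put $g=\|G\|_{p,Q}$ and $h=\|\tilde H\|_{q,Q}$. By (7.1) we may assume both are positive. Let
$$\Phi=1+(G/g)^p+(\tilde H/h)^q .$$
Then $\int_Q\Phi=3$, so $\inf_{R_i(x)}\Phi\lesssim\min(\Phi(x),2^{in})$ for almost every $x$.

If $\kappa=0$, then $j=am>0$ and $\delta\ge0$. Splitting the series in (7.1) where $2^{-im}G(x)$ crosses $\tilde H(x)$ bounds it by a constant times
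$$G^a\tilde H^{1-a}\le g^ah^{1-a}\Phi^{1/s-\delta}\le g^ah^{1-a}\Phi^{1/s}.$$

If $\kappa>0$, bound each minimum by the geometric mean with weights $a$ and $1-a$. Since $1/s-\delta\le1/s+\kappa/n$, the series is at most a constant times
$$g^ah^{1-a}\sum_{i\ge0}2^{-i\kappa}\min(\Phi,2^{in})^{1/s+\kappa/n}\lesssim g^ah^{1-a}\Phi^{1/s}.$$

In both cases, integrating the $s$-th power proves the lemma. ∎

The arguments of Section 6 show that $(H_k)$ holds for every $k$. They also show, for real $j,m$, that (C) is equivalent to (1.2) together with (L1) or (L2).

**Sufficiency.** We first check that $f=\Lambda^ju$ lies in $L^s(\nu)$. This is clear if $j=0$.

Let $j>0$. The function $\mathcal M1_{B(0,1)}\simeq\langle x\rangle^{-n}$ lies in $L^p(w_\mu^p)$ and in $L^q(w_\beta^q)$. By homogeneity of the weights, $n/p+\bar\mu<n$ and $n/q+\bar\beta<n$. Then (1.2) gives $n/s+\bar\alpha<n+j$. Since $|f|\le C_u\langle x\rangle^{-n-j}$ and $w_\alpha^s$ is homogeneous and locally integrable, $f\in L^s(\nu)$.

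So Proposition 5 applies with $k=\lfloor m\rfloor$. Lemma 7 gives (5.2) with
$$A_Q=\|w_\mu G\|_{L^p(2Q)},\qquad B_Q=\|w_\beta H\|_{L^q(2Q)}.$$
By bounded overlap and Muckenhoupt's theorem, $\sum A_Q^p\lesssim\|w_\mu\Lambda^mu\|_p^p$ and $\sum B_Q^q\lesssim\|w_\beta u\|_q^q$. The summation in §5.1 uses only (5.2) and these two bounds, so it applies unchanged.

**Necessity.** The argument of §5.2 uses only (5.4), whose right sides do not depend on the signs of the $z_R$. So it suffices to prove (5.4), with $\Lambda$ in place of $\nabla$, for one choice of signs. The third bound is unchanged.

For the first bound, fix $x\in R$. Flipping the sign of $z_R$ shows that $|\Lambda^ju(x)|\ge|z_R\Lambda^j\phi_R(x)|$ for at least half of all sign choices. Averaging over signs, we find a choice with
$$\|w_\alpha\Lambda^ju\|_s^s\ge\frac12\sum_R|z_R|^s\int_R|\Lambda^j\phi_R|^sw_\alpha^s .$$
Since $\int\phi\,\Lambda^j\phi>0$, the function $\Lambda^j\phi$ does not vanish identically on the unit cube. The first bound follows.

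For the second bound, the decay of $\Lambda^m\phi$ gives $\int|\Lambda^m\phi_R||v|\lesssim\ell_R^{-m}\int_R\mathcal Mv$. Hence, for any signs,
$$\int|\Lambda^mu||v|\lesssim\int\Big(\sum_R|z_R|\ell_R^{-m}1_R\Big)\mathcal Mv\lesssim\Big\|w_\mu\sum_R|z_R|\ell_R^{-m}1_R\Big\|_p\,\|w_\mu^{-1}v\|_{p'} .$$
Duality gives the second bound. ∎
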